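# Scalar-Tensor Baryogenesis with Standard Model Sphalerons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the scalar of scalar-tensor gravity, coupled derivatively to the baryon current, can generate the baryon asymmetry with no $B$ or $B-L$ violation beyond that of the standard model. The trace of the energy-momentum tensor at the electroweak crossover sets the field in motion, and sphalerons record its velocity when they freeze out at 138 GeV. The asymmetry is obtained in closed form and is insensitive to the velocity left by inflation. It fixes the same combination of parameters that controls a coupling between spin and gravity, and this rules out a nearly constant $\omega$. We derive a bound on the attraction toward General Relativity which shows that a scalar with non-minimal coupling $0.4\le\beta\le1$ passes this test, as well as those from nucleosynthesis, stars and the solar system.

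## I. Introduction

A rolling scalar field distinguishes a direction of time. If it couples to the baryon current, it acts as a chemical potential, and a baryon excess can form in thermal equilibrium [1]. Scalar-tensor (ST) gravity already contains a light scalar, so it is natural to ask whether that field can do the job.

De Felice and Trodden [2] proposed such a model in the setting of hyperextended inflation. They treated the radiation as traceless, so that the field coasts with the velocity it had at the end of inflation, and this velocity decays as $T^3$. The asymmetry must then be made early. Their model needs a new $B-L$ violating interaction that freezes out near $10^{13}$ GeV. Later ST models [3,4] and gravitational baryogenesis [5] likewise rely on new charge-violating interactions at high temperature.

In this paper we remove that interaction. The standard model plasma is not traceless, and near the weak scale its trace gives the field a velocity ten orders of magnitude larger than the one retained in [2]. Electroweak sphalerons are then sufficient. Using the same current coupling, we lower the temperature of baryogenesis by eleven orders of magnitude, and we replace the unknown initial velocity and freeze-out scale by standard model quantities. The cost is that the Brans-Dicke parameter must grow substantially after baryogenesis. We find how much growth is needed and exhibit theories that provide it.

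Several ingredients are known. The trace anomaly was used as a source at high temperature in [5], and a heavy scalar coupled to the trace is mentioned in [6]. The attraction of ST theories toward General Relativity (GR), including the effect of mass thresholds, was developed in [7–9]. Spontaneous baryogenesis through sphalerons has been studied for axion-like fields [10–12]. The closest such models are [13,14], in which a massive axion with a Higgs portal follows the moving minimum of its potential through the crossover. Our field has neither a potential nor a portal, and gravity fixes the force on it. To our knowledge the yield (21), its relation to spin-gravity experiments and the bound (30) are new.

The number to be explained is [15]

$$\eta\equiv\frac{n_B}{s}\simeq8.7\times10^{-11},\tag{1}$$

where $n_B$ is the net baryon density and $s$ the entropy density.

Section II gives the action and field equations, and Sec. III the coupling functions we consider. In Sec. IV we find the velocity of the field at the electroweak crossover, and in Sec. V the resulting asymmetry. Section VI follows the field to the present day. Section VII treats the experimental constraints, and we conclude in Sec. VIII.

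## II. The Action and Field Equations

We use the Lagrangian of [2], with the current taken to be baryon number:

$$\mathcal L=\frac1{16\pi}\left[\varphi R-\frac{\omega(\varphi)}{\varphi}(\partial\varphi)^2\right]+\mathcal L_m+\frac{\lambda}{M^2}\,\partial_\mu\varphi\,J_B^\mu .\tag{2}$$

Here $\mathcal L_m$ describes the standard model, cold dark matter and the cosmological constant, all minimally coupled to the metric. The present value of the field is $M_P^2$, and we write $\bar M=M_P/\sqrt{8\pi}$. It is convenient to define

$$W=2\omega+3,\qquad\theta=\frac{\lambda\varphi}{M^2},\qquad K=\frac{\theta}{W}.\tag{3}$$

The last term in (2) does not contribute to the trace of the energy-momentum tensor, because $\sqrt{-g}J_B^\mu$ is Weyl invariant. Varying $\varphi$ and eliminating $R$ with the trace of the metric equation gives

$$W\Box\varphi+\frac{d\omega}{d\varphi}(\partial\varphi)^2=8\pi T^\mu{}_\mu+16\pi\theta\,\nabla_\mu J_B^\mu .\tag{4}$$

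In a flat FRW universe this becomes

$$\frac{d}{dt}\left(a^3\sqrt W\dot\varphi\right)=\frac{8\pi}{\sqrt W}\left[a^3(\rho-3p)-2\theta\,\frac{d}{dt}(a^3n_B)\right],\tag{5}$$

and the Friedmann equation is

$$H^2=\frac{8\pi\rho}{3\varphi}-H\frac{\dot\varphi}{\varphi}+\frac\omega6\left(\frac{\dot\varphi}{\varphi}\right)^2 .\tag{6}$$

We work throughout at $W\gg1$. The corrections to the GR expansion rate are then of order $1/W$ for the solutions we need. The Cassini measurement requires $\omega>40000$ today [16], but it does not constrain $\omega$ at the weak scale.

## III. Models for the Coupling Function

The rate at which $\omega$ changes is measured by

$$\beta(\varphi)=\frac{\varphi}{W^2}\frac{d\omega}{d\varphi}.\tag{7}$$

Our formula for the asymmetry holds for any $\omega(\varphi)$ with $W\gg1$ and $|\beta|\lesssim1$. Two cases are of particular interest.

The first is the hyperextended form $\omega=\omega_i+\omega_m(\varphi/M_P^2)^m$ used in [2]. After inflation it has $\beta\simeq m/4\omega_m\ll1$, so $\omega$ is practically constant.

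The second has constant $\beta>0$, and is the model of Damour and Nordtvedt [7], whose curvature parameter equals $2\beta$. It is given by

$$W=\frac1{y^2},\qquad\varphi=\varphi_*\,e^{-y^2/2\beta},\tag{8}$$

with $\varphi_*\simeq M_P^2$. For small $y$, the field $\sigma=\bar My/\sqrt2\beta$ is canonically normalized, and (2) reduces to

$$\mathcal L\simeq\frac12(\bar M^2-\beta\sigma^2)R-\frac12(\partial\sigma)^2+\mathcal L_m-\frac{8\pi\beta\lambda}{M^2}\,\partial_\mu(\sigma^2)J_B^\mu .\tag{9}$$

Thus $\beta$ is the usual non-minimal coupling. As $\sigma\to0$, both the scalar force and the linear coupling to the current switch off.

In this model we take $10^3\le W\le10^5$ at the weak scale. This is an initial condition on the value of the field. It is not automatic: an inflaton minimally coupled to the metric in (2) would damp $y$ as $a^{-3/2}$ when $\beta>3/16$. One simple alternative is an inflaton minimally coupled to the Einstein metric $(\varphi/\varphi_*)g_{\mu\nu}$. It does not source $y$, which then keeps its value through inflation. Nothing below depends on the inflaton potential.

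## IV. The Radiation Era and the Electroweak Crossover

We drop the term in $n_B$ from (5), and justify this in Sec. V. Integrating from a time $t_i$ in the radiation era gives

$$a^3\sqrt W\dot\varphi=\left[a^3\sqrt W\dot\varphi\right]_i+8\pi\int_{t_i}^t\frac{a^3(\rho-3p)}{\sqrt W}\,dt'.\tag{10}$$

The first term is the solution of [2]. To evaluate the second, we write $\hat\rho=\rho/T^4$, $\hat s=s/T^3$ and $\Delta=(\rho-3p)/T^4$. Entropy conservation gives $a^3\propto1/s$ and $dt=-dT/(3c_s^2HT)$. Above 135 GeV, the quantities $\hat\rho$, $\hat s$ and $3c_s^2$ vary only by a few percent [17,18]. Treating them as constants, and taking $W$ out of the integral, we find

$$\frac{W\dot\varphi}{H\varphi}=\frac{3I(T)}{\hat\rho}+\frac T{T_i}\sqrt{\frac W{W_i}}\left(\frac{W\dot\varphi}{H\varphi}\right)_i,\qquad I(T)=T\int_T^{T_i}\frac{\Delta(T')}{T'^2}\,dT'.\tag{11}$$

On the forced solution, (7) gives $d\ln W/d\ln a=6\beta I/\hat\rho\lesssim0.04\,\beta$. The integral is dominated by about one e-fold, so taking $W$ outside it is also accurate to a few percent.

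The trace is known from the work of Laine and Meyer [17]. With tree-level normalization of the Higgs parameters, their Eq. (3.7) reads

$$\Delta=\frac{m_H^2v^2}{2T^4}\,[1-C_H(T)]+\Delta_1,\qquad C_H=\frac{2\langle\Phi^\dagger\Phi\rangle}{v^2}.\tag{12}$$

Here $\Phi$ is the Higgs doublet, $v=246$ GeV, and $\Delta_1$ comes from the running of the couplings. The first term is mainly the vacuum energy of the symmetric phase. The Higgs false vacuum therefore drives $\varphi$, much as the inflaton's false vacuum does in extended inflation.

We need $I$ at the freeze-out temperature $T_F=138$ GeV found in Sec. V. Let $X=T/160$ GeV, so that the prefactor in (12) is $0.724X^{-4}$ and $X_F=0.8625$. There are three contributions.

For $X<1$, the lattice data of [18] are fitted by $C_H=1-0.30X^2-0.499X^4$ [14], which we extend 2 GeV below the fitted range. This interval contributes

$$0.724X_F\left[0.1\,(X_F^{-3}-1)+0.499\,(X_F^{-1}-1)\right]=0.084 .\tag{13}$$

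For $X>1$, the fits of [14] give $C_H=c\,T^2/v^2$, with $c$ between 0.14 and 0.48. The Higgs contribution from this interval is therefore $0.724X_F(1/5-0.141c)$, which lies between 0.08 and 0.11.

Finally, at fourth order in the couplings $\Delta_1\simeq0.08$ near the crossover. It is dominated by the QCD term $49g_3^4/96\pi^2$ and decreases slowly with $T$. The next order is negative and converges poorly [17], so we allow the contribution of $\Delta_1$ to $I$ to lie anywhere between 0 and 0.08.

Adding these, for $T_i\gg T_F$,

$$I(T_F)=0.22\pm0.06 .\tag{14}$$

The pressure $p/T^4=11.17$ at 140 GeV [18], together with $\Delta\simeq0.7$, gives $\hat\rho=34.2$ and $\hat s=45.4$. The first term of (11) is then $0.019$.

Inflation or reheating typically leaves $W\dot\varphi/H\varphi$ of order one. In [2] it equals 4 at $10^{15}$ GeV, and the second term of (11) has fallen to $6\times10^{-13}$ by freeze-out. Even a unit value at $T_i=10^5$ GeV changes the total by only 7%. We take this $T_i$ for definiteness and neglect the second term. Lower reheating temperatures are possible, but that term must then be kept.

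## V. Baryogenesis at the Weak Scale

For a homogeneous field, the coupling in (2) is $\dot\theta\,n_B$. It lowers the energy by $\dot\theta$ for each unit of baryon number. We assume that $B-L$ and the lepton flavor asymmetries vanish, and that there is no helical magnetic field.

To find the response of the plasma, we introduce chemical potentials for baryon number, lepton number, hypercharge and weak isospin. At leading order in the couplings they change the pressure by [19,20]

$$\frac{12\,\delta p}{T^2}=4\mu_B^2+9\mu_L^2+4\mu_Y(\mu_B-3\mu_L)+11\mu_Y^2+11\mu_3^2+\frac32h^2(\mu_Y-\mu_3)^2,\tag{15}$$

where $h$ is the Higgs expectation value divided by $T$. Gauge neutrality makes this stationary in $\mu_Y$ and $\mu_3$. The right-hand side becomes $4\mu_B^2+9\mu_L^2-4(\mu_B-3\mu_L)^2/D$, with $D=(242+66h^2)/(22+3h^2)$. Differentiating, and imposing $n_B=n_L$, we obtain

$$n_B=\chi\,(\mu_B+\mu_L),\qquad\hat\chi\equiv\frac{\chi}{T^2}=\frac{6(D-5)}{13D-64}=\frac{9(44+17h^2)}{869+333h^2}.\tag{16}$$

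For every $h$, the value of $\hat\chi$ lies between $36/79$ and $17/37$, so we may set $\hat\chi=0.457$.

A sphaleron transition changes $B$ and $L$ by three units each, at a cost in free energy of $3(\mu_B+\mu_L-\dot\theta)$. In equilibrium, therefore, $n_B=\chi\dot\theta$.

We can now check the back-reaction. With this density, the term dropped from (5) corrects the momentum $\sqrt W\dot\varphi$ by the fraction

$$\epsilon=\frac{16\pi\theta^2\chi}{W\varphi}=\frac{\chi}{f^2},\qquad f=\frac{\bar M}{|K|\sqrt{2W}}.\tag{17}$$

The scale $f$ is the one that suppresses the coupling of the canonical field to $J_B^\mu$. We shall find $f>1.5\times10^6$ GeV. Hence $\epsilon\lesssim2\times10^{-3}$ at $T_i$ and $\epsilon<10^{-8}$ at $T_F$.

### A. Sphaleron Freeze-Out

Let $\Gamma_{\rm ws}$ be the Chern-Simons diffusion rate per unit volume. The net rate of transitions is $-\Gamma_{\rm ws}/2T$ times the free energy cost. It follows that

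$$\dot\eta=-\Gamma_B(\eta-\eta_{\rm eq}),\qquad\Gamma_B=\frac{9\Gamma_{\rm ws}}{2T\chi},\qquad\eta_{\rm eq}=\frac{\chi\dot\theta}{s}.\tag{18}$$

For $\dot\theta=0$ this agrees with the transport equation of [20]. In terms of $\tau(t)=\int_t^\infty\Gamma_B\,dt'$, the final asymmetry is

$$\eta_F=\eta_i\,e^{-\tau_i}+\int_0^{\tau_i}d\tau\,e^{-\tau}\,\eta_{\rm eq}.\tag{19}$$

The first term is negligible, since $\tau_i$ is enormous.

In the broken phase the lattice rate is $\Gamma_{\rm ws}=T^4\exp(T/T_s-153.1)$, with $1/T_s=0.858\ {\rm GeV}^{-1}$ [20,21]. Because $T_s\ll T$,

$$\tau\simeq\frac{\Gamma_BT_s}{HT},\qquad T(\tau)\simeq139.1\ {\rm GeV}+T_s\ln\tau .\tag{20}$$

The weight $e^{-\tau}d\tau$ has its mean $0.577\,T_s$ below 139.1 GeV, and its width is $\pi T_s/\sqrt6=1.5$ GeV. The function $\eta_{\rm eq}$ is smooth on this scale, so $\eta_F=\eta_{\rm eq}(T_F)$ with $T_F\simeq138$ GeV. This agrees with the value 138.2 GeV obtained in [20].

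We now insert (11), using $\dot\theta=\theta\dot\varphi/\varphi$ and $H=T^2\sqrt{\hat\rho/3}/\bar M$. The result is

$$\boxed{\;\eta_F=\frac{\sqrt3\,\hat\chi\,I(T_F)}{\hat s\sqrt{\hat\rho}}\,\frac{T_F}{\bar M}\,K_F=(3.7\pm1.2)\times10^{-20}\,\frac{\lambda\varphi_F}{M^2\,(2\omega_F+3)}\;}\tag{21}$$

The error is an estimate. It combines in quadrature the range in (14), 10% for the normalization of (12), 15% for higher orders in $\chi$, and 5% for the approximations in (11).

The coefficient contains only standard model quantities and Newton's constant. It is positive, so the sign of the asymmetry is the sign of $\lambda$. In the model (8), in particular, regions with opposite signs of $\sigma$ both contain matter.

The observed value (1) requires

$$K_F\simeq2.3\times10^9,\qquad1.8\times10^9\lesssim K_F\lesssim3.5\times10^9 .\tag{22}$$

For $10^3\le W_F\le10^5$, the central value corresponds to $M/\sqrt\lambda$ between $8\times10^{12}$ and $8\times10^{11}$ GeV. Equations (17) and (22) give $f>1.5\times10^6$ GeV, as used above.

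## VI. Evolution from Freeze-Out to the Present

The constraints depend on the attraction factor

$$\mathcal A=\frac{W_F}{W_0}\simeq\frac{K_0}{K_F},\tag{23}$$

where a subscript 0 denotes today. We now bound $\mathcal A=y_0^2/y_F^2$ in the model (8).

After freeze-out $a^3n_B$ is constant, and (5) becomes $d(a^3\varphi\dot y)/dt=-8\pi\beta a^3(\rho-3p)\,y$. Let a prime denote $d/dN$, where $N=\ln a$, and define $\Sigma=(\rho-3p)/\rho$ and $b=3\beta$. We drop relative corrections of order $y^2\lesssim10^{-3}$. Then $H'/H=-2+\Sigma/2$, and

$$y''+\left(1+\frac\Sigma2\right)y'+b\,\Sigma\,y=0 .\tag{24}$$

We treat three successive epochs.

The first runs from $T_F$ to $T_R=10$ keV, and contains all the remaining mass thresholds. The only property of $\Sigma$ that we need is $0\le\Sigma\le\Sigma_*=0.35$. The standard model satisfies this, its largest value being about 0.3 at the QCD crossover [22].

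Define $u=y'$, $Z=y+u$ and $k=1-1/2b$, so that $0<k<1$ for $\beta>1/6$. Since $u/2+by=b(Z-ku)$, Eq. (24) is equivalent to

$$Z'=-b\Sigma(Z-ku),\qquad u'=-u-b\Sigma(Z-ku).$$

The positive quantity $Q=Z^2+ku^2$ therefore obeys

$$Q'=-2b\Sigma Z^2-2ku^2(1-bk\Sigma)\le-2q\Sigma Q,\qquad q=\min\left(b,\ \frac1{\Sigma_*}+\frac12-b\right).\tag{25}$$

The inequality follows from $1\ge\Sigma/\Sigma_*$ and $bk=b-1/2$.

The integral of $\Sigma$ does not depend on the shapes of the thresholds. Energy conservation gives $(\ln\rho a^4)'=\Sigma$, and entropy conservation gives $\rho a^4\propto g_\rho g_s^{-4/3}$. The numbers of degrees of freedom $(g_\rho,g_s)$ fall from $(104.0,103.5)$ to $(3.38,3.93)$ [22], so

$$\int\Sigma\,dN=\ln\frac{3.38}{104.0}+\frac43\ln\frac{103.5}{3.93}\simeq0.93 .\tag{26}$$

At freeze-out, (11) gives $u_F=-0.019\,\beta\,y_F$, and hence $Q_F\le y_F^2$. We conclude that $Z_R^2\le e^{-1.86q}\,y_F^2$.

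In the second epoch the universe contains radiation and dust. With $x=a/a_{\rm eq}$ we have $\Sigma=x/(1+x)$, and (24) becomes the hypergeometric equation of [8],

$$x(1+x)\,y_{xx}+\left(2+\frac52x\right)y_x+b\,y=0 .\tag{27}$$

At $T_R$ we have $x\sim10^{-4}$. The mode proportional to $1/x$ does not contribute to $Z$ at leading order and dies away. What remains is

$$y=Z_R\;{}_2F_1\!\left(\tfrac34+i\nu,\tfrac34-i\nu;2;-x\right),\qquad\nu^2=b-\tfrac9{16}.$$

For $x\gg1$ this oscillates with amplitude $C|Z_R|\,x^{-3/4}$. The connection formula for ${}_2F_1$ and the duplication formula for $\Gamma$ give

$$C^2=\frac{4\,|\Gamma(2i\nu)|^2}{|\Gamma(\frac34+i\nu)\,\Gamma(\frac54+i\nu)|^2}=\frac{2\coth2\pi\nu}{\pi\nu\,(6\beta-1)}.\tag{28}$$

In the third epoch the universe contains dust and a cosmological constant, so that $\Sigma=1+\delta$ with $\delta=3\Omega_\Lambda(a)\ge0$. We match at a redshift near 20, where the neglected components give errors at the percent level.

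Define $P=u+3y/4$ and $E=P^2+\nu^2y^2$. At the matching point $E=\nu^2C^2Z_R^2\,x^{-3/2}$. Setting $r=(6\beta-3/4)/\nu$, we find from (24) that

$$E'=-\frac32E-\delta\,(P^2+rP\nu y)\le\left[-\frac32+\frac\delta2\left(\sqrt{1+r^2}-1\right)\right]E .\tag{29}$$

The inequality holds because the quadratic form in parentheses, in the variables $P$ and $\nu y$, has smallest eigenvalue $(1-\sqrt{1+r^2})/2$. Since $(\ln\rho a^3)'=\delta$, the integral of $\delta$ up to today is $\ln(1/\Omega_m)$.

Combining the three epochs, and using $\nu^2y_0^2\le E_0$, we obtain

$$\mathcal A\le C^2\,e^{-1.86q}\,G\,(1+z_{\rm eq})^{-3/2},\qquad G=\Omega_m^{-(\sqrt{1+r^2}-1)/2}.\tag{30}$$

For $0.4\le\beta\le1$, the factor $C^2$ decreases with $\beta$, the factor $G$ increases, and $q$ is concave. Each factor is therefore bounded on an interval by its values at the endpoints. With $\Omega_m=0.315$ [15], and rounding upward, the bounds are:

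| $\beta$ | $C^2$ | $e^{-1.86q}$ | $G$ | product |
|---|---|---|---|---|
| 0.4–0.5 | 0.57 | 0.11 | 2.5 | 0.16 |
| 0.5–0.8 | 0.33 | 0.17 | 3.5 | 0.20 |
| 0.8–0.9 | 0.13 | 0.30 | 3.9 | 0.16 |
| 0.9–1.0 | 0.10 | 0.52 | 4.3 | 0.23 |

Taking $z_{\rm eq}\simeq3400$ [15], we arrive at

$$\mathcal A\lesssim1.2\times10^{-6}\qquad\text{for }0.4\le\beta\le1 .\tag{31}$$

This bounds the envelope of the oscillation. It does not rely on the field being near a zero today.

## VII. Experimental Constraints

The values of $\theta$ that we need are far above the limit $\theta\lesssim200$ quoted in [2]. That limit comes from the rotation of polarized light [23], and assumes that a coupling to $F\tilde F$ accompanies the current coupling. The Lagrangian (2) has no such term. Rotating the quarks by $e^{i\theta/3}$ replaces the current coupling by $\theta$ times the baryon anomaly. This anomaly contains no gluon term, and its photon term is proportional to $g^2\sin^2\theta_W-g'^2\cos^2\theta_W=0$. Loops do not regenerate either term for a massless field at zero momentum [24,25]. It is therefore consistent to omit them, and our model requires that they be absent.

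Loops do generate axial couplings $\frac12c_\psi\,\partial_\mu\theta\,\bar\psi\gamma^\mu\gamma_5\psi$. In the notation of [25], our coupling has $\tilde c_{WW}=-\tilde c_{BB}=-3/2$ and $\tilde c_{GG}=0$. Their Eq. (24) gives $dc_\psi/d\ln\mu=9\alpha_2^2\tilde c_{WW}/16\pi^2$, plus hypercharge and top Yukawa terms. If the $c_\psi$ vanish at a scale $\Lambda$, the leading logarithm is

$$c_\psi\simeq\frac{27}{32\pi^2}\,\alpha_2(m_t)\,\alpha_2(\Lambda)\ln\frac\Lambda{m_t}.\tag{32}$$

This ranges from $4\times10^{-4}$ for $\Lambda=10$ TeV to $2\times10^{-3}$ for $\Lambda=M_P$. The omitted terms change the quark couplings by up to about 30%. For the neutron, $c_n\simeq0.88c_d-0.39c_u-0.04c_s$ [26]. We therefore adopt the estimate $10^{-4}\lesssim|c_n|\lesssim2\times10^{-3}$.

These couplings matter because the Earth is a source of $\varphi$. The static limit of (4) is $W_0\nabla^2\varphi=-8\pi\rho$, which gives $\nabla\theta=2K_0\,\mathbf g$, where $\mathbf g$ is the gravitational acceleration. Neutrons with spin along and against $\mathbf g$ then differ in energy by

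$$\Delta E=2\,|c_nK_0|\,\frac{\hbar g}{c}=4.3\times10^{-23}\,|c_n|\,K_F\,\mathcal A\ \ {\rm eV}.\tag{33}$$

The parameter that fixes the baryon asymmetry thus also fixes a coupling between spin and gravity.

A xenon comagnetometer limits this energy to $5.3\times10^{-22}$ eV [27]. We conservatively apply the limit to the full splitting, so that

$$|c_n|\,K_F\,\mathcal A<12 .\tag{34}$$

The corresponding limit for electrons [28] is about three orders of magnitude weaker.

Equations (22) and (34) require $\mathcal A\lesssim7\times10^{-5}$, even for the smallest $c_n$. Brans-Dicke theory and the hyperextended form of Sec. III have $\mathcal A\simeq1$, and miss this by four orders of magnitude. They cannot use the weak-scale mechanism unless additional axial operators are tuned to cancel (32).

For the model (8), on the other hand, we may take the least favorable values of $c_n$, $K_F$ and $\mathcal A$ together. They give

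$$|c_n|\,K_F\,\mathcal A\lesssim(2\times10^{-3})(3.5\times10^9)(1.2\times10^{-6})\simeq8 ,\tag{35}$$

which satisfies (34). The actual splitting depends on the present phase of $y$, so a signal is possible but not guaranteed.

The remaining tests are easily met for $0.4\le\beta\le1$ and $10^3\le W_F\le10^5$. Equation (31) gives $W_0\gtrsim8\times10^8$, far above the Cassini limit. The bound on $E$ also gives $|\dot\varphi/\varphi|\lesssim10^{-8}H_0$ today.

During nucleosynthesis, (25) implies $y^2\le(1+1/k)\,y_F^2$. Newton's constant then differs from its present value by less than $4\times10^{-3}$. If quanta of $\sigma$ thermalize above the weak scale, they add only $\Delta N_{\rm eff}\simeq0.03$.

Stellar cooling is suppressed because $f\propto\sqrt W$, so that today $f_0=f_F/\sqrt{\mathcal A}\gtrsim10^9$ GeV. The pseudoscalar couplings $c_\psi m_\psi/f_0$ are at most about $2\times10^{-15}$ for electrons and $2\times10^{-12}$ for nucleons. The limits are about $10^{-13}$ and $10^{-9}$, respectively [29].

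Finally, $\eta_F\propto\sigma_F^2$, so fluctuations of the field produce baryon isocurvature. If $\sigma$ is light during inflation at Hubble rate $H_I$, then $\delta\eta/\eta=H_I/\pi\sigma$. The Planck limit [15] corresponds to $\delta\eta/\eta\lesssim5\times10^{-5}$. For $W_F=10^3$ and $\beta=1/2$ this allows $H_I$ up to about $10^{13}$ GeV.

## VIII. Conclusions

Baryogenesis in ST gravity does not need a new source of baryon or lepton number violation. With the current coupling of [2], the standard model supplies both the force that moves the scalar and the reactions that convert its motion into baryons. The asymmetry is given by (21), and depends on the gravitational sector only through $\lambda\varphi/[M^2(2\omega+3)]$ at 138 GeV.

The present value of the same quantity can be measured with spins in the field of the Earth. Existing data require $\omega$ to have grown by at least four orders of magnitude since the weak scale. We have shown that a non-minimally coupled scalar with $0.4\le\beta\le1$ gives a growth of about six orders or more, and satisfies the other constraints we examined. This range is sufficient, and we have not shown it to be necessary.

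Several questions remain open. The initial displacement of the field and the scale $M$ are inputs, and we have not identified the scalar with the field that governs inflation. As in [2], we have set its potential to zero and have not explained why quantum corrections should preserve this. The largest uncertainty in (21) comes from the standard model trace above the crossover, and a better determination of it would sharpen the relation between the baryon asymmetry and spin-gravity experiments.
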